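# On the Existence of Supersymmetric Boundary Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a space-time with a boundary, half of 4d $\mathcal N=1$ supersymmetry can sometimes be restored by a boundary action, with no use of boundary conditions. The two maximal options, A-type ($\mathcal N=1$ in 3d) and B-type ($\mathcal N=(0,2)$ in 2d), have been identified with the existence of the Ferrara–Zumino multiplet and of the $\mathcal R$-multiplet. We derive necessary and sufficient conditions for classical two-derivative theories, and find that both identifications fail. An A-type action exists exactly when the Kähler form and the moment map are equivariantly exact. In a theory without gauge fields, a B-type action exists exactly when the superpotential is a constant in the chiral ring. For gauge theories with a linear target, or any contractible Stein target, the same holds for the full chiral Lagrangian up to a real $\theta$-term. With constant gauge couplings this forces the gauge group to be broken to a finite group at every critical point of the superpotential. Thus SQCD has an $R$-symmetry and no B-type action, while some renormalizable Wess–Zumino models have a B-type action and no $R$-symmetry.

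## 1 Introduction

Supersymmetric boundaries are best understood in two dimensions, where the two ways of keeping half of $\mathcal N=(2,2)$ supersymmetry lead to A-branes and B-branes [1, 2]. The basic difficulty is the same in every dimension. A supercharge $s$ changes the Lagrangian by a divergence, so it changes the action by the boundary integral of a density $v(s)$. One can remove this term by boundary conditions, or look for a boundary Lagrangian $\Delta$ whose variation cancels it for all boundary values of the fields. For $\mathcal N=1$ in 4d the second approach was developed by Belyaev and van Nieuwenhuizen [3] and by Bilal [4].

Di Pietro, Klinghoffer and Shamir [5] showed that there are two maximal subalgebras for which this can work, and called them A-type and B-type. They obtained an A-type action from a well-defined Kähler potential, and a B-type action for Wess–Zumino models from an $R$-symmetry. These are the conditions for the Ferrara–Zumino (FZ) multiplet and the $\mathcal R$-multiplet to exist [6, 7], and [5] proposed that the boundary actions and the multiplets exist in the same theories. Later work constructed current multiplets for defects and boundaries [8, 9] and carried out localization on $D^2\times T^2$ [10]. To our knowledge it has not been determined whether some other $\Delta$ can succeed when the constructions of [5] do not apply. The B-type variation of the gauge kinetic term was also not considered in [5].

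That term already shows that something new happens. Take a vector multiplet with constant holomorphic coupling $f$, and let $Q_+,\bar Q_+$ be the B-type supercharges. We will see that there is a real boundary density

$$Z=2\,\mathrm{CS}(A)+\bar\lambda_+\lambda_-+\lambda_+\bar\lambda_-$$

such that $\frac i4 fZ$ cancels the $\bar Q_+$ variation and $-\frac i4\bar fZ$ cancels the $Q_+$ variation. The two agree only if $\operatorname{Re}f=0$. The $\theta$-term can therefore be compensated, but the Yang–Mills term asks for an imaginary Chern–Simons level. We will prove that no other boundary term avoids this conflict.

In general we consider a sigma model with Kähler target $(M,\omega)$, gauge group $G$, Killing vectors $k_a$, moment map $\mu_a$, superpotential $W$ and gauge couplings $f_{ab}$. Our results are as follows.

1. An A-type action exists if and only if there is a $G$-invariant real one-form $\alpha$ on $M$ with
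$$\omega=d\alpha,\qquad \mu_a=-\alpha(k_a).\tag{1.1}$$

2. If there are no gauge fields, a B-type action exists if and only if $W$ equals a constant in the cohomology of $\bar\partial-\iota_{dW}$ on $\Omega^{0,\bullet}(M,\Lambda^\bullet T)$. For Stein $M$ this means that $W-c$ lies in the Jacobian ideal for some constant $c$.

3. Suppose that $M$ is Stein, and that either $M$ is contractible or $f$ is constant. Then a B-type action exists if and only if
$$u\equiv W-c+\tfrac14(f_{ab}-i\theta_{ab})\lambda^a_+\lambda^b_-\tag{1.2}$$
vanishes in the classical chiral ring, for some constant $c$ and some real invariant constant $\theta_{ab}$. For constant $f$ this is equivalent to two conditions: (a) $W-c$ lies in the Jacobian ideal, and (b) every critical point of $W$ has a finite stabilizer in $G$.

These statements cover every renormalizable theory. The non-existence statements allow $\Delta$ to contain any number of derivatives, to break Lorentz invariance, to include Wess–Zumino and Chern–Simons terms, and to work only on shell.

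Some ingredients have two-dimensional precursors. The B-type variation of a superpotential is the Warner term [11], which is usually cancelled by boundary fermions [12]. Hellerman, Kachru, Lawrence and McGreevy [13] noted that for quasi-homogeneous $W$ it can be cancelled on shell without them. A primitive of the Kähler form is used to write A-type Landau–Ginzburg actions in [14]. What is new here is the necessity of the conditions above, their extension to gauge theories, and the resulting counterexamples to the correspondence proposed in [5].

In section 2 we specify the theories and the allowed boundary terms. In section 3 we construct the boundary actions. In section 4 we use the brane currents to prove that the conditions are necessary, and we compare them with the conditions for the FZ- and $\mathcal R$-multiplets. An appendix checks some identities.

## 2 On Theories with Boundaries

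### 2.1 The Bulk Lagrangian

Space-time is the half-space $x^n\le0$, and $\hat\mu=0,1,3$ labels directions along the boundary. The target $M$ is connected, with $\omega=ig_{i\bar\jmath}\,d\phi^i\wedge d\bar\phi^{\bar\jmath}$. The compact connected group $G$ acts by holomorphic isometries, and $D_\mu\phi=\partial_\mu\phi+A_\mu^ak_a$. The moment map is equivariant, obeys $d\mu_a=\iota_{k_a}\omega$, and includes the Fayet–Iliopoulos (FI) terms. The superpotential is invariant. The matrix $f_{ab}$ is symmetric, holomorphic and equivariant, with $\operatorname{Re}f>0$.

We treat the supercharges $Q_A,\bar Q_A$ ($A=\pm$) as odd derivations, and complex conjugation does not reverse the order of fermions. The nonzero anticommutators are $\{Q_A,\bar Q_B\}=P_{AB}$, where

$$P_{\pm\pm}=D_{\pm\pm}\equiv D_0\pm D_3,\qquad P_{+-}=D_1+iD_n,\qquad P_{-+}=D_1-iD_n.\tag{2.1}$$

We write $Q^2=Q_+Q_-$ and $Q^AX_A=Q_+X_--Q_-X_+$. The A-type supercharges are $q_A=Q_A+\bar Q_A$, and the B-type ones are $Q_+$ and $\bar Q_+$. Other choices differ by a phase of $W$ or by a Lorentz transformation of the boundary, and neither affects our conditions.

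The chiral multiplets obey $\bar Q_A\phi=0$, and we set

$$\psi^i_A=Q_A\phi^i,\qquad \beta_i=g_{i\bar\jmath}\,\bar\psi^{\bar\jmath}_-.$$

The gauginos are defined by $[\bar Q_C,P_{AB}]=\epsilon_{CB}\,\lambda_A\cdot$, where $\epsilon_{+-}=1$ and the dot denotes a gauge transformation. They obey $\bar Q_B\lambda_A=0$. In particular

$$\bar Q_+A_{++}=0,\qquad \bar Q_+A_{--}=\lambda_-,\qquad \bar Q_+A_1=\tfrac12\lambda_+.\tag{2.2}$$

With $\mathsf D$ the real auxiliary field, we have $Q^A\lambda_A=2i\mathsf D$ and

$$Q_+\lambda_+=F_{++,1}+iF_{++,n},\quad Q_+\lambda_-=\tfrac12F_{++,--}+i(\mathsf D+F_{1n}),\quad Q_-\lambda_-=F_{1,--}-iF_{n,--}.\tag{2.3}$$

To write the $D$-term we use a device of [15]. On a patch with Kähler potential $K$, adjoin a chiral field $t$ on which $G$ acts by the holomorphic shifts $k_a^t=-i\mu_a-k_a^i\partial_iK$. Then $V=K+t+\bar t$ is gauge invariant, and the one-form $\kappa=\frac i2(\partial-\bar\partial)V$ satisfies

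$$d\kappa=-\omega,\qquad \kappa(k_a)=\mu_a.\tag{2.4}$$

Both $K$ and $t$ drop out of

$$\chi_A\equiv\tfrac12\bar Q^2Q_AV=\tfrac12\Big[(\bar Q_+\beta_i)\psi^i_A-\beta_iP_{A+}\phi^i+g_{i\bar\jmath}\bar\psi_+^{\bar\jmath}P_{A-}\phi^i-i\mu_a\lambda^a_A\Big],\tag{2.5}$$

so $\chi_A$ is globally defined and gauge invariant. The standard two-derivative Lagrangian is

$$\mathscr L=Q^A\chi_A+Q^2\mathcal W+\bar Q^2\bar{\mathcal W},\qquad \mathcal W=W+\tfrac14f_{ab}\lambda^a_+\lambda^b_-.\tag{2.6}$$

The first term is real (see the appendix). The equation of motion of the auxiliary field $Q^2\phi^i$ is

$$\bar Q_+\beta_i\approx-\partial_i\mathcal W,\tag{2.7}$$

where $\approx$ means equality modulo the equations of motion and their derivatives.

For a gauge-invariant doublet $X_A$, define the tangential divergence $T_C(X)=\partial_{+C}X_--\partial_{-C}X_+$, with $\partial_{+-}=\partial_{-+}=\partial_1$. From (2.1),

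$$\bar Q_C\,Q^AX_A=T_C(X)+i\partial_nX_C\quad(\text{if }\bar Q_BX_A=0),\qquad [\bar Q_C,Q^2]=T_C(Q)+i\partial_nQ_C.\tag{2.8}$$

The boundary terms in the variation of the action are therefore

$$v(\bar Q_C)=i(\chi_C+Q_C\mathcal W),\qquad v(Q_C)=-i(\bar\chi_C+\bar Q_C\bar{\mathcal W}).\tag{2.9}$$

### 2.2 Compensating Boundary Lagrangians

We call an operator *well defined* if it is gauge invariant, globally defined on $M$, and has no explicit dependence on $x$. It may depend smoothly on $\phi,\bar\phi$ and polynomially on the other fields and on any number of derivatives.

We also allow the usual multivalued terms. Let $\eta$ be a real, equivariantly closed form on $M$ of degree $p\le4$. Replacing $d\phi$ by $D\phi$, and the Lie algebra variable by $F$, turns it into a closed $p$-form on space-time. If $\sigma$ is a constant $(4-p)$-form, then $\int\eta\wedge\sigma$ is a boundary term, which we call *topological*. Its variation is the boundary integral of the well-defined form $\eta^{(1)}\wedge\sigma$. Here $\eta^{(1)}$ is obtained by replacing one factor $D\phi$ or $F$ by $\delta\phi$ or $\delta A$. One example is the Chern–Simons term. Another comes from

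$$\mathcal F=\omega(D\phi,D\phi)-\mu_aF^a.\tag{2.10}$$

A boundary Lagrangian is a real sum $\Delta=\Delta_0+\Delta_{\rm top}$ of a well-defined operator and topological terms. It *compensates* a subalgebra if, for each supercharge $s$ in it,

$$v(s)+s\Delta\approx\partial_{\hat\mu}\mathcal K^{\hat\mu}\tag{2.11}$$

for some well-defined $\mathcal K^{\hat\mu}$. As in [5], there are no independent boundary fields. The on-shell sign is needed already for the B-type action of [5]. Gauge invariance of the action, on the other hand, is required off shell.

### 2.3 Boundary Data

The matrices $g$ and $\operatorname{Re}f$ are invertible. After eliminating the auxiliary fields and setting $A_n=0$, one can therefore solve the equations of motion order by order in $x^n$. The formal solution is fixed uniquely by the boundary values of

$$\phi,\ \bar\phi,\ D_n\phi,\ D_n\bar\phi,\ A_{\hat\mu},\ F_{n\hat\mu},\ \psi_A,\ \bar\psi_A,\ \lambda_A,\ \bar\lambda_A.\tag{2.12}$$

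These data are arbitrary except for the Gauss law, that is, the equation of motion of $A_n$. By gauge invariance it holds at all $x^n$ once it holds at the boundary.

We only need the form of this law. It equates $D^{\hat\mu}(\operatorname{Re}f\,F_{n\hat\mu})$ to a sum of three kinds of terms:

- terms linear in $D_n\phi$ and $D_n\bar\phi$;
- a multiple of $\epsilon^{\hat\mu\hat\nu\hat\rho}D_{\hat\mu}(\operatorname{Im}f)F_{\hat\nu\hat\rho}$;
- fermion bilinears from the kinetic and Pauli terms, each of which contains $\psi$ or $\bar\lambda$.

On shell, every well-defined operator is a gauge-invariant function of the data (2.12) and their tangential derivatives. On-shell identities are algebraic, so they remain true when the data take values in a finite-dimensional supercommutative algebra. In particular $\phi$ and $\bar\phi$ may differ from a point of $M$ by independent nilpotent amounts. Smooth functions are then evaluated by Taylor expansion.

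## 3 Boundary Actions

### 3.1 A-type Boundary Actions

By (2.9),

$$v(q_C)=i(\chi_C-\bar\chi_C)+iq_C(\mathcal W-\bar{\mathcal W}).\tag{3.1}$$

Suppose that (1.1) holds, and let $\phi^I$ be real coordinates on $M$. We claim that

$$\Delta_A=-\tfrac12\,q^B\big(\alpha_I\,q_B\phi^I\big)-i(\mathcal W-\bar{\mathcal W})\tag{3.2}$$

is an A-type action, off shell. Its second term cancels the second term of (3.1).

To treat the first term, work on a patch and set $\Gamma_A=\frac i2(Q_A-\bar Q_A)V$, which is $\kappa$ evaluated on the variation $q_A$. The algebra gives

$$q^B\Gamma_B=i(Q^2-\bar Q^2)V+\partial_nV.$$

This is the boundary term of [3, 4, 5]. By (2.8), $\bar Q_CQ^2V=2\bar\chi_C+T_C(QV)+i\partial_nQ_CV$. Combining this with its conjugate,

$$q_C\big(\tfrac12q^B\Gamma_B\big)=-i(\chi_C-\bar\chi_C)+T_C(\Gamma).\tag{3.3}$$

By (1.1) and (2.4), the form $\kappa+\alpha$ is closed and vanishes on every $k_a$. So locally $\kappa+\alpha=dh$ with $h$ gauge invariant, and

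$$-\alpha_Iq_A\phi^I=\Gamma_A-q_Ah.$$

From $\{q_A,q_B\}=2\partial_{AB}$ we have $q_C(\frac12q^Bq_Bh)=T_C(qh)$. Subtracting this from (3.3) gives

$$v(q_C)+q_C\Delta_A=-T_C(\alpha_Iq\phi^I).$$

Every term in this equation is well defined, which proves the claim.

### 3.2 B-type Boundary Actions

Since $\Delta$ is real, it is enough to check (2.11) for $\bar Q_+$. We treat the $D$-term, a $\theta$-term and the remaining $F$-term in turn.

The $D$-term can always be compensated, as in [5]. Let $\Delta_{\mathcal F}$ be the topological term built from $\mathcal F\wedge dx^0\wedge dx^3$, normalized so that $\delta\Delta_{\mathcal F}=\omega(\delta\phi,D_1\phi)-\mu_a\delta A^a_1$. Set

$$\Delta_D=\Delta_{\mathcal F}-\tfrac i2\big(\beta_i\psi^i_+-g_{i\bar\jmath}\psi^i_-\bar\psi_+^{\bar\jmath}\big).\tag{3.4}$$

The three pieces vary as

$$\begin{aligned}\bar Q_+\Delta_{\mathcal F}&=-ig_{i\bar\jmath}\bar\psi_+^{\bar\jmath}D_1\phi^i-\tfrac12\mu_a\lambda_+^a,\\ \bar Q_+(\beta_i\psi_+^i)&=(\bar Q_+\beta_i)\psi_+^i-\beta_iP_{++}\phi^i,\\ \bar Q_+(g_{i\bar\jmath}\psi^i_-\bar\psi_+^{\bar\jmath})&=g_{i\bar\jmath}\bar\psi_+^{\bar\jmath}P_{-+}\phi^i.\end{aligned}$$

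Using $2D_1-P_{-+}=P_{+-}$ and (2.5), we find $\bar Q_+\Delta_D=-i\chi_+$.

Next contract gauge indices with a real invariant form $\theta_{ab}$. Normalize the Chern–Simons term by

$$\delta\,\mathrm{CS}=\delta A_{++}F_{--,1}+\delta A_{--}F_{1,++}+\delta A_1F_{++,--},$$

so that $\bar Q_+\mathrm{CS}=\frac12\lambda_+F_{++,--}-\lambda_-F_{++,1}$. Equation (2.3) and its conjugate give

$$Q_+\lambda_+=2F_{++,1}-\bar Q_+\bar\lambda_+,\qquad Q_+\lambda_-=F_{++,--}-\bar Q_+\bar\lambda_-.\tag{3.5}$$

It follows that

$$Q_+(\lambda_+\lambda_-)=-\bar Q_+Z,\qquad Z=2\,\mathrm{CS}+\bar\lambda_+\lambda_-+\lambda_+\bar\lambda_-.\tag{3.6}$$

Hence the real term $-\frac14Z$ compensates the part $\frac i4\theta_{ab}\lambda_+^a\lambda_-^b$ of $\mathcal W$.

What remains of $\mathcal W$, up to a constant, is the operator $u$ of (1.2). Suppose that

$$u\approx\bar Q_+Y\tag{3.7}$$

with $Y$ well defined. Then $iQ_+u\approx i\partial_{++}Y-i\bar Q_+Q_+Y$. Since $\bar Q_+\bar Q_+=0$, we obtain the B-type action

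$$\Delta_B=\Delta_D-\tfrac14Z+iQ_+Y-i\bar Q_+\bar Y.\tag{3.8}$$

We now describe two ways to solve (3.7).

**Sigma models.** Without gauge fields, the functions of $\phi,\bar\phi,\bar\psi_+,\beta$ are the elements of $\Omega^{0,\bullet}(M,\Lambda^\bullet T)$. By (2.7), $\bar Q_+$ acts on them on shell as

$$\mathfrak d=\bar\psi_+^{\bar\jmath}\frac{\partial}{\partial\bar\phi^{\bar\jmath}}-\partial_iW\frac{\partial}{\partial\beta_i}=\bar\partial-\iota_{dW}.\tag{3.9}$$

If $W-c=\mathfrak dY$, then (3.7) holds. This proves sufficiency in result 2.

**Gauge theories.** Let $\Lambda$ be the Grassmann algebra generated by the $\lambda_A^a$. The classical chiral ring [16] is the quotient of $\mathcal O_M\otimes\Lambda$ by the ideal sheaf $\mathcal I$ generated by

$$\partial_i\mathcal W\approx-\bar Q_+\beta_i,\qquad \lambda^a_Ak_a^i=\bar Q_+P_{A-}\phi^i,\qquad \lambda_A\cdot\lambda_B=\bar Q_+P_{A-}\lambda_B.\tag{3.10}$$

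Suppose that $u$ is a section of $\mathcal I$ and that $M$ is Stein. By Cartan's theorem B [17], $u$ is a combination of the generators with globally holomorphic coefficients. Averaging over $G$ makes the coefficients equivariant. They depend only on $\phi$ and $\lambda$, so $\bar Q_+$ annihilates them. Replacing each generator by its primitive in (3.10) gives a well-defined $Y$. This proves sufficiency of the chiral ring condition in result 3.

The simplest case, valid for any $M$, is an invariant holomorphic vector field $X$ with

$$X(W)=W-c,\qquad X(f)=f-i\theta,\qquad\text{for which}\qquad Y=-X^i\beta_i.\tag{3.11}$$

In a Wess–Zumino model an $R$-symmetry provides such an $X$. But $X$ need not be related to any isometry.

## 4 Obstructions from Brane Currents

The second variation $s\,v(s)$ is the normal component of the brane current in the supersymmetry algebra [18, 5]. We obtain the obstructions by acting with $s$ on (2.11).

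Let $s^2=\xi^{\hat\mu}D_{\hat\mu}$. The operator $D+s-\iota_\xi$ squares to the gauge transformation $F+sA$. The Chern–Weil identity for this operator gives $s\eta^{(1)}=\iota_\xi\eta-d\eta^{(2)}$, where $\eta^{(2)}$ has two factors replaced by $s\phi$ or $sA$. So (2.11) implies, on the boundary,

$$s\,v(s)+\xi^{\hat\mu}\partial_{\hat\mu}\Delta_0+\sum\big(\iota_\xi\eta-d\eta^{(2)}\big)\wedge\sigma\approx\partial_{\hat\mu}\,s\mathcal K^{\hat\mu}.\tag{4.1}$$

The sum runs over the topological terms. We will evaluate this equation on suitable boundary data.

### 4.1 The String Current

When the fermions vanish, (2.5) and (2.3) give, with no sum over $A$,

$$Q_A\chi_A=\tfrac i2\,\mathcal F(P_{A+},P_{A-}).$$

Inserting this in (3.1),

$$\sum_Aq_Av(q_A)=-\mathcal F_{++,1}-\mathcal F_{1,--}+2i\partial_0(\mathcal W-\bar{\mathcal W})=2\mathcal F_{13}+2i\partial_0(\mathcal W-\bar{\mathcal W}).\tag{4.2}$$

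The two-form $\mathcal F$ is dual to the string current.

Take data with arbitrary $\phi,A_1,A_3$ depending only on $x^1,x^3$, and with $A_0$, $D_n\phi$, $F_{n\hat\mu}$ and all fermions zero. They satisfy the Gauss law, and the solution is static. Add the equations (4.1) for $s=q_+$ and $s=q_-$. The two vectors $\xi$ add up to $2\partial_0$, so the terms containing $\xi$ vanish. The forms $\eta^{(2)}$ vanish with the fermions. We are left with

$$\mathcal F_{13}=\partial_1B_3-\partial_3B_1,\tag{4.3}$$

where $B_1,B_3$ are well-defined functions of $\phi,A_1,A_3$ and their derivatives in the plane.

Grade this identity by the number of derivatives, with $F$ counting as two. Only the one-derivative part of $B$ contributes to the left side. This part has the form $B_r=\alpha_r{}^{r'}(D_{r'}\phi)$, where $r,r'\in\{1,3\}$ and the $\alpha_r{}^{r'}$ are invariant one-forms on $M$. The left side contains no symmetrized second derivatives of $\phi$. This forces $\alpha_1{}^3=\alpha_3{}^1=0$ and $\alpha_1{}^1=\alpha_3{}^3\equiv\alpha$. Then (4.3) becomes

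$$\omega(D_1\phi,D_3\phi)-\mu_aF^a_{13}=d\alpha(D_1\phi,D_3\phi)+\alpha(k_a)F^a_{13}.$$

The values of $D_r\phi$ and $F_{13}$ at a point are arbitrary, so (1.1) follows. This completes the proof of result 1.

### 4.2 The Domain Wall Current

For $s=\bar Q_+$ we have $\xi=0$ and $\bar Q_+v(\bar Q_+)=i\partial_{++}\mathcal W$, which is a component of the domain wall current. Equation (4.1) is then a conservation law on the boundary. Its $x^{++}$ component is

$$J=\mathcal W-\bar Q_+Y+\Omega,\qquad Y=-i\mathcal K^{++},\tag{4.4}$$

where $x^{\pm\pm}$ are the coordinates dual to $\partial_{\pm\pm}$.

The term $\Omega$ comes from the forms $\eta^{(2)}$, and is bilinear in $\bar Q_+\bar\phi=\bar\psi_+$ and $\bar Q_+A$. When $\bar\psi_+=0$, only the $F\wedge F$ part of the four-form $\eta$ contributes. By (2.2),

$$\Omega\big|_{\bar\psi_+=0}=-\tfrac i4\,\theta_{ab}(\phi,\bar\phi)\,\lambda^a_+\lambda^b_-.\tag{4.5}$$

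Here $\theta_{ab}$ is a real multiple of the coefficient of $F^a\wedge F^b$. It is a *real* function on $M$, because $\Delta$ is real. As a check, $\Delta_{\rm top}=-\frac12\mathrm{CS}$ has second variation $\frac14\partial_{++}(\lambda_+\lambda_-)$, which reproduces (4.5) with constant $\theta$.

Now consider data with

$$A_{\hat\mu}=0,\qquad \psi_A=\bar\lambda_A=0,\qquad D_n\phi=D_n\bar\phi=0,\qquad F_{n,\pm\pm}=0,\tag{4.6}$$

and with $\phi,\bar\phi,\bar\psi_A,\lambda_A,F_{n1}$ arbitrary functions of $x^{++}$ alone. They satisfy the Gauss law term by term, and the conservation law reduces to $\partial_{++}J=0$. Any two sets of constant data of the form (4.6) can be joined by such a family, since $M$ is connected. Hence there is a single number $c$ with

$$J=c\quad\text{on all constant data of the form (4.6)}.\tag{4.7}$$

To use (4.7) we need the action of $\bar Q_+$ on the data. It is simplest in variables of the kind used for the holomorphic twist [19]. Define

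$$\pi=\bar Q_+\psi_-,\qquad \tilde\pi=Q_+\beta,\qquad e_A=\bar Q_+\bar\lambda_A,\qquad b=\tfrac14\big(f\,\bar Q_-\bar\lambda_-+\bar Q_-(\bar f\bar\lambda_-)\big).$$

By (2.1) and (2.3), these can replace $D_n\phi$, $D_n\bar\phi$, $F_{n,++}$, $F_{n1}$ and $F_{n,--}$ in (2.12). Along with (2.2), the variations are

$$\begin{gathered}\bar Q_+\phi=\bar Q_+\lambda_A=\bar Q_+\bar\psi_+=\bar Q_+\pi=\bar Q_+e_A=0,\\ \bar Q_+\bar\phi=\bar\psi_+,\qquad \bar Q_+\psi_+=D_{++}\phi,\qquad \bar Q_+\psi_-=\pi,\qquad \bar Q_+\bar\lambda_A=e_A,\\ \bar Q_+\beta_i\approx-\partial_i\mathcal W,\qquad \bar Q_+\tilde\pi_i\approx D_{++}\beta_i+Q_+\partial_i\mathcal W,\\ \bar Q_+b_a\approx k_a^i\beta_i+\tfrac14\big((P_{--}f_{ab})\lambda^b_+-(P_{+-}f_{ab})\lambda^b_-\big).\end{gathered}\tag{4.8}$$

The last equation is derived in the appendix. The others follow from the algebra and (2.7).

### 4.3 Sigma Models

Without gauge fields, consider constant $\phi,\bar\phi,\bar\psi_+,\beta$ with $\psi_A=\pi=\tilde\pi=0$. These data have the form (4.6). By (4.8), $\bar Q_+$ preserves this family and acts on it as $\mathfrak d$. So (4.7) becomes

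$$W-c+\Omega=\mathfrak dY\quad\text{in }\ \Omega^{0,\bullet}(M,\Lambda^\bullet T).$$

Give $\bar\psi_+$ degree $1$ and $\beta$ degree $-1$. Then $\mathfrak d$ has degree $1$ and $\Omega$ has degree $2$. The degree zero part of the equation says that $W-c$ is $\mathfrak d$-exact. This completes the proof of result 2.

For Stein $M$, theorem B identifies the degree zero cohomology with the holomorphic functions modulo the Jacobian ideal $(\partial_iW)$. For any $M$ on which the critical points are isolated, it is the product of their local Jacobian rings. A theorem of Saito [20] states that a function vanishing at an isolated critical point lies in its local Jacobian ideal exactly when it is quasi-homogeneous in suitable coordinates. So with isolated vacua, a B-type action exists if and only if all critical values of $W$ coincide and each singularity is quasi-homogeneous.

### 4.4 Gauge Theories

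We first derive a local condition. Let $p\in M$, let $\mathfrak h$ be the Lie algebra of its stabilizer, and let $\mathfrak m$ be an invariant complement. Define

$$R_p=(\mathcal O_p\otimes\Lambda)\big/\big(\mathcal I_p,\ \lambda_A^{\mathfrak m}\big).$$

Let $R_p^N$ be its quotient by the $N$-th power of the maximal ideal of $\mathcal O_p$. This is a finite-dimensional algebra.

Choose constant data with values in $R_p^N$ as follows. The fields $\phi$ and $\lambda_A$ are the generators of the ring, $\bar\phi=\bar p$, and

$$A_{\hat\mu}=\psi_A=\bar\psi_A=\bar\lambda_A=\pi=\tilde\pi=e_A=b=0.$$

These data have the form (4.6). Every variation in (4.8) vanishes on them. For $\beta$ this is the relation $\partial_i\mathcal W=0$. For $\tilde\pi$ we use $\psi_+=0$ and $Q_+\lambda_A=0$, which follows from (3.5).

The only nonzero variation is (2.2). It is a gauge transformation with parameter $-x^{--}\lambda_--\frac12x^1\lambda_+$. This transformation fixes $\phi$ and $\lambda$ by the relations in $\mathcal I$, and it fixes $\bar\phi$ because $\lambda$ takes values in $\mathfrak h$. So $\bar Q_+$ acts on the data as a pure gauge transformation, and $\bar Q_+Y=0$.

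Equations (4.5) and (4.7) now give

$$W-c+\tfrac14\big(f_{ab}-i\theta_{ab}(\phi,\bar p)\big)\lambda_+^a\lambda_-^b=0\quad\text{in }R^N_p,\ \text{ for all }p\text{ and }N.\tag{4.9}$$

This necessary condition holds for any $M$ and any $f$. We use it in two cases.

**Contractible $M$.** Here $H^4_G(M)=H^4_G(\mathrm{pt})$, so $\eta$ is a constant invariant form plus an exact one. The exact part is a well-defined boundary term and can be moved into $\Delta_0$. Then $\theta$ is constant. By Krull's intersection theorem, (4.9) says that $u=0$ in every $R_p$.

**Constant $f$.** Setting $\lambda=0$ in (4.9) shows that $W-c$ lies in the Jacobian ideal at every point, which is condition (a). Suppose next that a critical point $p$ is fixed by a real generator $T\ne0$. The substitution $\phi=p$, $\lambda_A=\zeta_AT$, with Grassmann constants $\zeta_A$, respects all the relations of $R_p$. The coefficient of $\zeta_+\zeta_-$ in (4.9) gives

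$$f(T,T)=i\,\theta(p)(T,T).\tag{4.10}$$

This contradicts $\operatorname{Re}f>0$, so condition (b) holds. In turn, (a) and (b) imply that $u=0$ in every $R_p$, with $\theta=0$. Indeed $R_p=0$ away from the critical points, and at a critical point $R_p$ is the local Jacobian ring.

It remains to show that on a Stein manifold, if $u$ vanishes in every $R_p$, then $u$ is a section of $\mathcal I$. We use the minimization argument of Kempf and Ness [21].

Suppose that the support $\Sigma$ of $u$ in $(\mathcal O_M\otimes\Lambda)/\mathcal I$ is not empty. It is closed. Both $u$ and $\mathcal I$ are holomorphic and $G$-invariant, so they are preserved by the local flows of the complexified Lie algebra, and so is $\Sigma$. Choose a $G$-invariant strictly plurisubharmonic exhaustion $\rho$ of $M$, and let $p$ minimize it on $\Sigma$.

With $I$ the complex structure, we have $d\rho(Ik_a)=0$ at $p$. By invariance of $\rho$, the Kähler form $i\partial\bar\partial\rho$ evaluated on $k_a,k_b$ is proportional to $d\rho(I[k_a,k_b])$, so it vanishes at $p$. The orbit through $p$ is therefore isotropic, and hence totally real. In other words, the vectors $k^i_a(p)$ with $a\in\mathfrak m$ are independent over $\mathbb C$.

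Linearize the action of the compact stabilizer near $p$, and let $S$ be an invariant linear complement to the span of these vectors. The flows of $\mathfrak m_{\mathbb C}$ identify a neighborhood of $p$ with a product of an open set in $\mathfrak m_{\mathbb C}$ and $S$. Under this identification $u$ and $\mathcal I$ are pulled back from $S$.

Along $S$ the vectors $k_a$ with $a\in\mathfrak h$ are tangent to $S$. The normal components of $\lambda_A^ak_a^i=0$ therefore give $\lambda_A^{\mathfrak m}=0$. It follows that the restriction of the chiral ring to $S$ is, at $p$, a quotient of $R_p$. So $u$ vanishes on $S$ near $p$, and hence on a neighborhood of $p$. This contradicts $p\in\Sigma$.

Together with section 3.2, this completes the proof of result 3.

### 4.5 Discussion

We now compare the three results with the correspondence proposed in [5].

**A-type actions and the FZ-multiplet.** The FZ-multiplet requires a well-defined invariant Kähler potential with $\mu_a=ik^i_a\partial_iK$ [6]. Such a potential gives a solution $\alpha=-\frac i2(\partial-\bar\partial)K$ of (1.1). On a Stein manifold the converse holds. There $\alpha^{0,1}=\bar\partial w$ with $w$ invariant, and one takes $K=2\operatorname{Im}w$.

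In general the converse fails. On $M=\{|z|>1\}\subset\mathbb C^2$, with $W=0$ and no gauge fields, let

$$a=\frac{\bar z_1d\bar z_2-\bar z_2d\bar z_1}{|z|^4},\qquad \alpha=-\tfrac i2(\partial-\bar\partial)|z|^2+\varepsilon(a+\bar a).$$

Since $\bar\partial a=0$ and $\partial a$ is bounded, $\omega=d\alpha$ is a Kähler form for small $\varepsilon\neq0$. (The metric is not complete.) This model has the A-type action (3.2).

An FZ-multiplet would require $\chi_A\approx\frac12\bar Q^2Q_AU$ for a well-defined real $U$. The equations of motion are homogeneous when a derivative has weight $1$ and a fermion has weight $\frac12$. So the weight zero part $U_0(\phi,\bar\phi)$ would satisfy the same equation, and (2.5) would give $\omega=i\partial\bar\partial U_0$. As $M$ is simply connected, $a$ would then be $\bar\partial$-exact. This is impossible, because $a\wedge dz_1\wedge dz_2$ has a nonzero integral over a three-sphere.

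Result 1 also makes the obstructions noted in [5] independent of the choice of boundary term. No A-type action exists if $M$ is compact, or if $\mu\ne0$ at a fixed point of $G$, as in a linear model with an FI term.

**An $R$-symmetry is not necessary for a B-type action.** Take a canonical Kähler potential and

$$W=m\phi_1\phi_2+m'\phi_1^2+y\phi_1^3,\qquad m,m',y\neq0.$$

The vector field $X=\big(\phi_2+(m'\phi_1+y\phi_1^2)/m\big)\,\partial/\partial\phi_2$ satisfies $X(W)=W$. Equations (3.8) and (3.11) give the B-type action explicitly.

A continuous $R$-symmetry would be a holomorphic isometry fixing the only critical point, $\phi=0$. It would have a Hermitian generator $H$ with $(H\phi)^i\partial_iW=2W$. The cubic terms give $H_{11}=\frac23$ and $H_{12}=0$, hence $H_{21}=0$. The $\phi_1^2$ term then gives $\frac43m'=2m'$, which is false. So this renormalizable model has no $\mathcal R$-multiplet.

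**An $R$-symmetry is not sufficient.** Consider a gauge theory with a linear target, constant $f$, and no linear term in $W$. The origin is a critical point fixed by $G$, so condition (b) fails. This excludes a B-type action for pure super Yang–Mills theory, SQED, SQCD and $\mathcal N=4$ super Yang–Mills theory, all of which have a classical $\mathcal R$-multiplet.

Gauge theories can nevertheless have B-type actions. The $U(1)$ theory with $W=S(\phi_+\phi_--v^2)$ and $v\neq0$ satisfies both (a) and (b). An unbroken gauge group is also allowed if its coupling is dynamical: for $f=\phi$ on the half-plane $\operatorname{Re}\phi>0$, with $W=0$, equation (3.11) holds with $X=\phi\,\partial_\phi$.

**The obstruction is finer than the domain wall charge.** Two different critical values of $W$ give a nonzero domain wall charge, and they exclude a B-type action. The converse is false. Take $W=x^5+y^5+x^2y^2$ on a ball small enough to contain only the critical point at the origin. Let $\varphi_{rs}$ be the coefficient of $x^ry^s$ in a power series $\varphi$, and set

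$$\ell(\varphi)=5\varphi_{22}-2\varphi_{50}-2\varphi_{05}.$$

This functional vanishes on constants and on all multiples of $\partial_xW$ and $\partial_yW$, but $\ell(W)=1$. The model has a single vacuum and no B-type action.

We end with the limits of these results. For gauge theories on a non-Stein target, and for non-constant $f$ on a non-contractible target, we have the sufficient condition (3.7) and the necessary condition (4.9), but we have not shown that they coincide. The analysis is classical, and in the quantum theory the Konishi anomaly modifies the chiral ring [16]. Finally, the absence of a compensating action does not prevent one from preserving the same subalgebra by means of boundary conditions or additional boundary fields.

## A Some Identities

**The vector multiplet.** The Jacobi identity gives two expressions for the same variation,

$$Q_C\lambda_A=[P_{C+},P_{A-}]-\epsilon_{CA}\bar Q_+\bar\lambda_-=[P_{A+},P_{C-}]+\epsilon_{CA}\bar Q_-\bar\lambda_+.$$

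The antisymmetric part of their sum is $Q^A\lambda_A=-\bar Q^A\bar\lambda_A$, so $\mathsf D$ is real. The symmetric part gives (2.3).

**Reality of the $D$-term.** On gauge-invariant operators define

$$N=P_{--}Q_+\bar Q_++P_{++}Q_-\bar Q_--P_{-+}Q_+\bar Q_--P_{+-}Q_-\bar Q_+,\qquad E=P_{++}P_{--}-P_{+-}P_{-+}.$$

The algebra gives

$$Q^A\bar Q^2Q_A=2Q^2\bar Q^2+N,\qquad \bar N=2E-N,\qquad [Q^2,\bar Q^2]=E-N.$$

Hence $Q^A\bar Q^2Q_A$ equals its conjugate, and $Q^A\chi_A$ is real.

**The variation of $b$.** The equation of motion of $\mathsf D$ that follows from (2.6) is

$$\mu-\tfrac i4Q^A(f\lambda_A)+\tfrac i4\bar Q^A(\bar f\bar\lambda_A)\approx0.$$

Act on it with $\bar Q_-$. We have $\bar Q_-\mu_a=ik_a^i\beta_i$, and since $f\lambda_A$ is chiral,

$$\bar Q_-Q^A(f\lambda_A)=P_{+-}(f\lambda_-)-P_{--}(f\lambda_+).$$

The reality of $\mathsf D$ gives

$$P_{+-}\lambda_--P_{--}\lambda_+=\bar Q_-Q^A\lambda_A=\bar Q_+\bar Q_-\bar\lambda_-.$$

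Finally, $\bar Q_-\bar Q^A(\bar f\bar\lambda_A)=-\bar Q_+\bar Q_-(\bar f\bar\lambda_-)$. Collecting these terms gives the last line of (4.8).
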